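\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.5in]{geometry}
\usepackage[linktocpage=true, colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title[A short construction of an almost Kurepa Suslin tree]{A short construction of an almost Kurepa Suslin tree with strongly non-saturated square}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two automorphisms of an $\omega_1$-tree are \emph{strongly almost disjoint} if the set on which they agree is a finite union of countable chains. Krueger and Martinez Mendoza proved from $\Box_{\omega_1}$ that a Knaster forcing adds a Suslin tree with $\omega_2$-many strongly almost disjoint automorphisms. We give a short proof of their theorem. The automorphisms are involutions, approximated by finite edge-colored forests. Two conditions are amalgamated by copying one level of the higher condition downwards and taking a union.
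\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Suslin tree can be forced with countable conditions, as in Jech \cite{jech67}, or with finite conditions, as in Tennenbaum \cite{tennenbaum}. Countable conditions can also supply the tree with $\omega_2$-many automorphisms, any two of which agree on only a countable set \cite{jech72}. Such a Suslin tree is \emph{almost Kurepa}: it becomes a Kurepa tree after forcing with it. Obtaining an almost Kurepa Suslin tree by c.c.c.\ forcing requires a hypothesis, since Jensen and Schlechta \cite{JS} showed from a Mahlo cardinal that consistently no c.c.c.\ forcing adds a Kurepa tree. For adding a Kurepa tree $\Box_{\omega_1}$ is enough. This is a theorem of Jensen, which Veli\v{c}kovi\'{c} \cite{boban} reproved by means of Todor\v{c}evi\'{c}'s function $\rho$ \cite{todorpartition}.

Krueger and Martinez Mendoza \cite{KM} showed that $\Box_{\omega_1}$ is also enough for an almost Kurepa Suslin tree, and their tree has a further property. They call two subtrees of an $\omega_1$-tree \emph{strongly almost disjoint} if finitely many countable chains cover their intersection. A tree is \emph{strongly non-saturated} if it has $\omega_2$-many uncountable downwards closed subtrees which are pairwise strongly almost disjoint. This is a strong failure of the saturation property of \cite{KLMV}. These notions apply to automorphisms of $T$, viewed as subtrees of the tree $T \otimes T$ of pairs of equal height. The purpose of this article is to give a short proof of their result.

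\begin{theorem*}[Krueger and Martinez Mendoza]
If $\Box_{\omega_1}$ holds, then some Knaster forcing $\p$ adds a Suslin tree $T$ and $\omega_2$-many pairwise strongly almost disjoint automorphisms of $T$. In the extension, $T$ is almost Kurepa and $T \otimes T$ is a strongly non-saturated Aronszajn tree.
\end{theorem*}

The proof in \cite{KM} adapts the method of consistency and separation of Krueger and Stejskalov\'{a} \cite{KS}, and it is the only earlier proof we know. Later work obtains parts of the conclusion in other settings. Krueger and Stejskalov\'{a} \cite{KS2} add a strongly non-saturated Aronszajn tree by c.c.c.\ forcing from the failure of Chang's conjecture, using subtrees in place of automorphisms. Lambie-Hanson and Stejskalov\'{a} \cite{LHS} obtain an almost Kurepa Suslin tree together with the guessing model property, but the square of their tree is not strongly non-saturated.

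Our poset is a version for involutions of the poset of \cite{KM}. Requirements (C3) and (C4) below are the undirected form of their characterization of $\rho$-separation \cite[Proposition 4.10]{KM}. The ordering, which is in the style of Baumgartner \cite{baumgartner}, and the density arguments also follow \cite{KM}. So does the plan of gluing two conditions along sets which are connected by the automorphisms they share.

What is new is the choice of these sets. Suppose that a node $x$ of the lower condition is to be placed below a node of the higher one, and let $\alpha$ be the first height beyond their common part. In \cite{KM}, the whole connected component of $x \res \alpha$ is first lifted to the top level of the lower condition. The lifting relies on consistency, persistence, the $1$-Key Property, and the long construction in \cite[Section 6]{KM} which makes the partial automorphisms bijective. We lift nothing. On each level $\delta$ we glue along the component of $x \res \delta$ as it already stands. These components may shrink as $\delta$ increases, but each one projects injectively to level $\alpha$, and this turns out to be enough. Injectivity comes from the familiar fact that a locally injective map from a connected graph to a forest is injective (compare \cite{stallings}).

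Beyond textbook material on trees and forcing, we quote one result: the property of $\rho$ stated in Theorem 2.2, which is also quoted in \cite{KM}. No lemma of \cite{KM} or \cite{KS} is used.

\section{Colored Finite Trees}

A \emph{node} is either the \emph{root} $(0,0)$ or a pair $(\alpha,n)$ with $0 < \alpha < \omega_1$ and $n < \omega$. The \emph{height} $\h(x)$ of a node $x$ is its first coordinate.

\begin{definition}
A \emph{finite tree} is a finite set $T$ of nodes, containing the root, with a strict partial order $<_T$ such that:
\begin{enumerate}
\item $x <_T y$ implies $\h(x) < \h(y)$;
\item for all $y \in T$ and $\delta \in \h[T] \cap \h(y)$, exactly one node of height $\delta$ is below $y$.
\end{enumerate}
\end{definition}

We denote the node in (2) by $y \res \delta$, and we let $y \res \h(y) = y$. For a set $e$ of nodes, $e \res \delta = \{ y \res \delta : y \in e \}$. The \emph{level} $T_\delta$ is the set of nodes of $T$ of height $\delta$.

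\begin{thm}[Todor\v{c}evi\'{c} {\cite[Lemma 7.4.7]{todorbook}}; see also {\cite[Lemma 4.5]{boban}}]
Assume $\Box_{\omega_1}$. There is a symmetric function $\rho : \omega_2 \times \omega_2 \to \omega_1$ with the following property. For every $\mu < \omega_1$, every uncountable family of finite subsets of $\omega_2$ has an uncountable subfamily such that for any two of its members $a$ and $b$, and for all $\sigma \in a \setminus b$ and $\tau \in b \setminus a$:
\begin{itemize}
\item $\rho(\sigma,\tau) \ge \mu$;
\item $\rho(\sigma,\tau) \ge \min \{ \rho(\sigma,\gamma), \rho(\tau,\gamma) \}$ for all $\gamma \in a \cap b$.
\end{itemize}
\end{thm}

Fix such a function $\rho$. Let $T$ be a finite tree, and let $c$ assign a finite set of \emph{colors} $c(e) \subseteq \omega_2$ to each two-element subset $e$ of a level of $T$. For any other set $e$, put $c(e) = \emptyset$. We call $e$ an \emph{edge} if $c(e) \ne \emptyset$, and a \emph{$\tau$-edge} if $\tau \in c(e)$. Its height $\h(e)$ is the height of its elements. The $\tau$-th automorphism will exchange the two ends of each $\tau$-edge.

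\begin{definition}
The pair $(T,c)$ is a \emph{colored tree} if:
\begin{enumerate}
\item[(C1)] for each $\tau$, distinct $\tau$-edges are disjoint;
\item[(C2)] if $e$ is a $\tau$-edge, then so is $e \res \delta$ for every non-zero $\delta \in \h[T] \cap \h(e)$;
\item[(C3)] the edges form a forest, that is, a graph without cycles;
\item[(C4)] if $\sigma$ and $\tau$ are distinct colors of an edge $e$, then $\h(e) \le \rho(\sigma,\tau)$.
\end{enumerate}
\end{definition}

Part of (C2) is that $e \res \delta$ has two elements. In (C3), an edge with several colors counts as a single edge.

\begin{lemma}
Suppose that two forests have the same edges inside the set $S$ of their common vertices, and that $S$ is empty or connected by these edges. Then their union is a forest.
\end{lemma}

\begin{proof}
Consider a cycle in the union. If all of its vertices belonged to one of the forests, then so would all of its edges. So it has a vertex $u$ outside the second forest and a vertex $v$ outside the first. Follow the cycle from $u$ towards $v$ in both directions, stopping on first reaching $S$. This gives a path through $u$ in the first forest, with distinct endpoints in $S$ and no other vertex in $S$. Joining its endpoints inside $S$ produces a cycle in the first forest, which is impossible.
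\end{proof}

\section{The Forcing Poset}

\begin{definition}
The conditions of $\p$ are the colored trees $p = (T^p,c^p)$. Write $<_p$ for the order of $T^p$ and $D^p$ for the finite set of colors used by $p$. Let $q \le p$ if:
\begin{enumerate}
\item[(a)] $T^p \subseteq T^q$ and ${<_p} \subseteq {<_q}$;
\item[(b)] $c^p(e) \subseteq c^q(e)$ for all $e$;
\item[(c)] whenever distinct $\sigma, \tau \in D^p$ both belong to $c^q(e)$, there is an edge $e'$ of $p$ such that $\sigma, \tau \in c^p(e')$ and $e = e' \res \h(e)$ in $T^q$.
\end{enumerate}
\end{definition}

In (c) we allow $e' = e$. Applying (c) twice shows that $\le$ is transitive.

\begin{lemma}[Copying a Level]
Let $q \in \p$, let $\mu < \beta$ be consecutive elements of $\h[T^q]$, and let $L$ be a finite subset of the interval $(\mu,\beta)$. For each $\delta \in L$, let $j_\delta : T^q_\beta \to \{ \delta \} \times \omega$ be injective. Form $q'$ from $q$ by inserting the chain $\langle j_\delta(v) : \delta \in L \rangle$ between $v \res \mu$ and $v$ for each $v \in T^q_\beta$, and giving $j_\delta[e]$ the colors of $e$ for each edge $e \subseteq T^q_\beta$. Then $q' \in \p$, $q' \le q$, and $D^{q'} = D^q$.
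\end{lemma}

\begin{proof}
Restriction is a color preserving isomorphism from level $\beta$ onto each new level, so (C1)--(C3) are inherited from $q$. Every new edge lies below an old edge with the same colors. This gives (C4) and Definition 3.1(c).
\end{proof}

\begin{lemma}
Let $p \in \p$, $x \in T^p$, $\delta < \omega_1$, and $\tau < \omega_2$. Each of the following holds for some $q \le p$:
\begin{enumerate}
\item $\delta \in \h[T^q]$;
\item if $\h(x) < \delta$, then some node of $T^q_\delta \setminus T^p$ is above $x$;
\item if $x$ is not the root, then $x$ belongs to a $\tau$-edge of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\delta \notin \h[T^p]$. If $\delta < \max(\h[T^p])$, use Lemma 3.2. Otherwise, put a node of height $\delta$ above some node of the top level.

(2) By (1), assume that $\delta \in \h[T^p]$. Add a chain of new nodes above $x$, one for each height in $\h[T^p] \cap (\h(x),\delta]$, and add no edges.

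(3) Let $x_0 <_p \cdots <_p x_n = x$ list $x$ and its predecessors. By (C2), there is $k \le n$ such that the nodes in this list which belong to $\tau$-edges are $x_1,\ldots,x_k$. Let $y_1,\ldots,y_k$ be the other ends of these edges, and let $y_0$ be the root. By (C1) and (C2), $y_0 <_p \cdots <_p y_k$. Continue this chain with new nodes $y_i$ of height $\h(x_i)$ for $k < i \le n$, and give $\{ x_i, y_i \}$ the single color $\tau$. Then (C1) and (C2) still hold. Each new edge attaches a new leaf to the forest and has only one color, so (C3), (C4), and Definition 3.1(c) hold as well.
\end{proof}

\begin{definition}
Given a generic filter $G \subseteq \p$, let $T^G$ be the union of the trees $T^p$ for $p \in G$, ordered by the union of their orders. For $\tau < \omega_2$, let $f_\tau$ fix the root and exchange $x$ and $y$ whenever $\{ x, y \}$ is a $\tau$-edge of a member of $G$.
\end{definition}

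The next proposition assumes that $\omega_1$ is preserved, which follows from Corollary 4.2.

\begin{proposition}
In $V[G]$, $T^G$ is a normal, infinitely splitting $\omega_1$-tree, and the maps $f_\tau$ are pairwise strongly almost disjoint automorphisms of $T^G$.
\end{proposition}

\begin{proof}
By Lemma 3.3(1), a node of $T^G$ has exactly one predecessor of each smaller height, and $T^G$ is a tree whose $\delta$-th level is a non-empty subset of $\{ \delta \} \times \omega$ for each $\delta < \omega_1$. By Lemma 3.3(2), every node has infinitely many successors on every higher level. By Lemma 3.2 and genericity, distinct nodes of the same limit height have distinct predecessors on some level. This proves the first assertion.

By (C1) and Lemma 3.3(3), $f_\tau$ is a well-defined involution of $T^G$. It preserves the order by (C2), so it is an automorphism. Given $\sigma \ne \tau$, use Lemma 3.3 to find $p \in G$ with $\sigma, \tau \in D^p$. Suppose that $f_\sigma(x) = f_\tau(x) = y$, where $x$ is not the root. Then $\{ x, y \}$ has both colors in some extension of $p$ in $G$. By Definition 3.1(c), $x \le z$ for some $z \in T^p$. So $f_\sigma \cap f_\tau$ is covered by the finitely many countable chains $\{ (x,f_\sigma(x)) : x \le z \}$, where $z \in T^p$.
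\end{proof}

\section{The Generic Tree is Suslin}

A single amalgamation gives both the Knaster property and the Suslin property.

\begin{thm}
For each $\alpha < \omega_1$, let $p_\alpha \in \p$ and let $x_\alpha \in T^{p_\alpha}$ have height at least $\alpha$. Then there is an uncountable $Z \subseteq \omega_1$ such that for all $\alpha < \beta$ in $Z$, some $r \le p_\alpha, p_\beta$ satisfies $x_\alpha <_r x_\beta$.
\end{thm}

\begin{proof}
By Lemma 3.3(1), assume that $\alpha \in \h[T^{p_\alpha}]$ for all $\alpha$. By pressing down and the $\Delta$-system lemma, pass to an uncountable set of non-zero $\alpha$ for which the part of $T^{p_\alpha}$ below height $\alpha$ is a fixed tree $R$ and the sets $D^{p_\alpha}$ form a $\Delta$-system with root $A$. Let $\mu = \max(\h[R])$.

Take the part of $p_\alpha$ of height at most $\alpha$, rename each node $(\alpha,n)$ as $n$, and record its nodes, its order, its edges, the colors from $A$ on each edge, and the node $x_\alpha \res \alpha$. There are countably many possible records, so we may assume that they are all equal. Next apply Theorem 2.2 to $\mu$ and the sets $D^{p_\alpha}$. (If $D^{p_\alpha} = A$ for uncountably many $\alpha$, keep those $\alpha$ instead.) After one more thinning to space out the heights, we have an uncountable set $Z$ such that the following hold for all $\alpha < \beta$ in $Z$, where $p = p_\alpha$, $q = p_\beta$, and $x = x_\alpha$:
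\begin{enumerate}
\item $\h[T^p] \subseteq \beta$, $D^p \cap D^q = A$, and $\rho[A \times A] \subseteq \alpha$;
\item $p$ and $q$ have the same edges inside $R$, with the same colors from $A$;
\item the map $\pi(\alpha,n) = (\beta,n)$ is a bijection from $T^p_\alpha$ to $T^q_\beta$ which preserves predecessors in $R$, preserves $\gamma$-edges for all $\gamma \in A$, and sends $x \res \alpha$ to $x_\beta \res \beta$;
\item if $\sigma \in D^p \setminus A$ and $\tau \in D^q \setminus A$, then $\rho(\sigma,\tau) \ge \mu$, and for all $\gamma \in A$, $\rho(\sigma,\tau) \ge \min \{ \rho(\sigma,\gamma), \rho(\tau,\gamma) \}$.
\end{enumerate}

Fix such $\alpha < \beta$. Call an edge an \emph{$A$-edge} if it has a color in $A$. By (1) and (C4), in any condition,
\begin{equation}
\text{an edge of height at least $\alpha$ has at most one color in $A$.} \tag{$*$}
\end{equation}

\emph{Step 1:} Copying level $\beta$ of $q$ onto the levels of $p$.

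Let $L = \h[T^p] \setminus \alpha$. For $\delta \in L$ with $\delta \le \h(x)$, let $S_\delta$ be the connected component of $x \res \delta$ in the graph on $T^p_\delta$ formed by the $A$-edges of $p$. For the other $\delta \in L$, let $S_\delta = \emptyset$. By (C2), the set
$$
S = R \cup \bigcup \{ S_\delta : \delta \in L \}
$$
is downwards closed in $T^p$. By its definition, $S$ includes every $A$-edge of $p$ which it meets.

\underline{Claim 1:} For each $\delta \in L$, the map $u \mapsto u \res \alpha$ is injective on $S_\delta$.

\emph{Proof.} Join two distinct elements of $S_\delta$ by a path $u_0,\ldots,u_n$ without repetitions, where $\{ u_i, u_{i+1} \}$ has a color $\gamma_i \in A$. By (C1), consecutive colors $\gamma_i$ are distinct. By (C2), $u_0 \res \alpha, \ldots, u_n \res \alpha$ is a walk whose $i$-th edge has color $\gamma_i$. So by $(*)$, consecutive edges of this walk are distinct. In a forest such a walk never returns to a vertex, and hence $u_0 \res \alpha \ne u_n \res \alpha$. \qedsymbol

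By Claim 1, for each $\delta \in L$ we can choose an injection $j_\delta : T^q_\beta \to \{ \delta \} \times \omega$ such that
$$
j_\delta(\pi(u \res \alpha)) = u \quad \text{for all } u \in S_\delta,
$$
and whose other values lie outside $T^p$. Let $q' \le q$ be the condition obtained from these maps by Lemma 3.2. Then $T^p \cap T^{q'} = S$ and $D^p \cap D^{q'} = A$. Since $x \in S_{\h(x)}$, property (3) gives
$$
x = j_{\h(x)}(x_\beta \res \beta) <_{q'} x_\beta.
$$

\underline{Claim 2:} Each node of $S$ has the same predecessors in $p$ and in $q'$. The conditions $p$ and $q'$ have the same edges inside $S$, with the same colors from $A$. All such edges outside $R$ are $A$-edges.

\emph{Proof.} Inside $R$ this follows from (2) and the choice of $R$. Let $\delta \in L$, $u \in S_\delta$, and $v = \pi(u \res \alpha)$, where restrictions are taken in $p$. Then $u = j_\delta(v)$. For $\epsilon \in L \cap \delta$ we have $u \res \epsilon \in S_\epsilon$, and so $u \res \epsilon = j_\epsilon(v)$. By (3), $u \res \alpha$ and $v$ have the same predecessors in $R$. This proves the first statement.

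Suppose that $\gamma \in A$ and $e \subseteq S_\delta$ is a $\gamma$-edge of $p$. By (C2) and (3), $\pi[e \res \alpha]$ is a $\gamma$-edge of $q$. Its image under $j_\delta$ is $e$, so $e$ is a $\gamma$-edge of $q'$. By $(*)$, $e$ has no other color from $A$ in either condition. Edges of this kind already connect $S_\delta$, so by (C3) neither condition has any further edge inside $S_\delta$. \qedsymbol

\emph{Step 2:} Taking the union.

Define $r$ by
$$
T^r = T^p \cup T^{q'}, \qquad {<_r} = {<_p} \cup {<_{q'}}, \qquad c^r(e) = c^p(e) \cup c^{q'}(e).
$$
It suffices to show that $r$ is a condition below $p$ and $q'$. By Claim 2, no node of $p$ or of $q'$ gains a predecessor in $r$. Since $\h[T^p]$ is an initial segment of $\h[T^{q'}]$, it follows that $T^r$ is a finite tree and that (C2) holds.

\emph{Verifying} (C1). Suppose that a $\tau$-edge $e$ of $p$ meets a $\tau$-edge $e'$ of $q'$. Then $\tau \in A$ and $e$ meets $S$, so $e \subseteq S$. By Claim 2, $e$ is a $\tau$-edge of $q'$, and therefore $e = e'$.

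\emph{Verifying} (C3). On a level whose height is not in $L$, $r$ has the same edges as $q'$. On a level $\delta \in L$, apply Lemma 2.4, whose hypotheses hold for $S_\delta$ by Claim 2.

\emph{Verifying} (C4). The only new case is that of colors $\sigma \in c^p(e) \setminus c^{q'}(e)$ and $\tau \in c^{q'}(e) \setminus c^p(e)$. Here $e \subseteq S$, so $\sigma, \tau \notin A$ by Claim 2. If $e \subseteq R$, then $\rho(\sigma,\tau) \ge \mu \ge \h(e)$ by (4). Otherwise, Claim 2 gives some $\gamma \in A$ which colors $e$ in both $p$ and $q'$. By (4), and (C4) for these two conditions,
$$
\rho(\sigma,\tau) \ge \min \{ \rho(\sigma,\gamma), \rho(\tau,\gamma) \} \ge \h(e).
$$

\emph{Verifying that $r \le p, q'$.} Only Definition 3.1(c) needs proof. Let $\sigma, \tau \in D^p$ be distinct colors of an edge $e$ of $r$. If $e \not\subseteq T^p$, then $\h(e) \ge \alpha$, and both colors come from $q'$ and hence lie in $A$. This contradicts $(*)$, so $e \subseteq T^p$. Now if either color belongs to $c^{q'}(e)$, then it lies in $A$ and $e \subseteq S$, so it also belongs to $c^p(e)$ by Claim 2. Thus $\sigma, \tau \in c^p(e)$, and we can take $e' = e$. This shows that $r \le p$. The same argument with $p$ and $q'$ interchanged shows that $r \le q'$.
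\end{proof}

\begin{corollary}
$\p$ has the Knaster property.
\end{corollary}

\begin{proof}
Given conditions $p_\alpha$ for $\alpha < \omega_1$, extend each $p_\alpha$ by Lemma 3.3(1) to contain a node $x_\alpha$ of height $\alpha$, and apply Theorem 4.1.
\end{proof}

\begin{corollary}
For every generic filter $G \subseteq \p$, $T^G$ is a Suslin tree in $V[G]$.
\end{corollary}

\begin{proof}
Suppose that $p$ forces that $\dot X$ is an uncountable subset of the generic tree. Since levels are countable, for each $\alpha < \omega_1$ there are $p_\alpha \le p$ and $x_\alpha \in T^{p_\alpha}$ of height at least $\alpha$ such that $p_\alpha$ forces $x_\alpha \in \dot X$. By Theorem 4.1, some extension of $p$ forces that $\dot X$ is not an antichain. So $T^G$ has no uncountable antichain. As every node splits, it has no uncountable chain either.
\end{proof}

\begin{corollary}
In $V[G]$, $T^G$ is almost Kurepa and $T^G \otimes T^G$ is a strongly non-saturated Aronszajn tree.
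\end{corollary}

\begin{proof}
Forcing with $\p$ and then with $T^G$ preserves cardinals and adds a cofinal branch $b$ of $T^G$. The branches $f_\tau[b]$ for $\tau < \omega_2$ are distinct, because any two of the automorphisms agree on only a countable set. The $\omega_1$-tree $T^G \otimes T^G$ is Aronszajn in $V[G]$, since a cofinal branch of it would project to one of $T^G$. Each $f_\tau$ is an uncountable downwards closed subtree of it, and these subtrees are strongly almost disjoint by Proposition 3.5.
\end{proof}

Proposition 3.5 and Corollaries 4.2--4.4 together prove the main theorem.

\bigskip

As a by-product, the same argument works with a Kurepa tree in place of $\Box_{\omega_1}$. This may be compared with Bilaniuk's construction of an almost Kurepa Suslin tree from $\diamondsuit$ and a Kurepa tree (see \cite[Section 1]{LHS}).

\begin{proposition}
The conclusion of the main theorem holds if there is a Kurepa tree. Consequently, some c.c.c.\ forcing adds a Suslin tree with $\omega_2$-many strongly almost disjoint automorphisms if and only if some c.c.c.\ forcing adds a Kurepa tree.
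\end{proposition}

\begin{proof}
Let $b_\tau$, for $\tau < \omega_2$, be distinct cofinal branches of an $\omega_1$-tree $K$. For $\sigma \ne \tau$, let $\rho(\sigma,\tau)$ be the least level on which $b_\sigma$ and $b_\tau$ differ, and let $\rho(\tau,\tau) = 0$. Theorem 2.2 was used only for property (4) in the proof of Theorem 4.1. The second inequality of (4) is now automatic. The first served only to show that $\rho(\sigma,\tau) \ge \h(e)$ for distinct $\sigma \in c^p(e)$ and $\tau \in c^q(e)$, where $e \subseteq R$.

To recover this, add to the record of $p_\alpha$, for each edge $e \subseteq R$, the finite set of elements of $K_{\h(e)}$ which lie on some $b_\xi$ with $\xi \in c^{p_\alpha}(e)$. There are still only countably many records. For $\sigma$, $\tau$, and $e$ as above, some $\xi \in c^p(e)$ is then such that $b_\xi$ and $b_\tau$ agree up to level $\h(e)$. By (C4), $b_\xi$ and $b_\sigma$ agree below that level. So $\rho(\sigma,\tau) \ge \h(e)$.

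The equivalence follows because a two-step iteration of c.c.c.\ forcings is c.c.c. The second step is the Suslin tree in one direction and $\p$ in the other.
\end{proof}

Our argument does not decide whether the Knaster property can be kept under this weakest hypothesis.

\begin{question}
Suppose that some c.c.c.\ forcing adds a Kurepa tree. Must some Knaster forcing add an almost Kurepa Suslin tree with strongly non-saturated square?
\end{question}

\end{document}
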